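\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{O(e^{-\delta t})}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Witten deformation and Hadamard's inequality]
{Witten deformation of the analytic torsion\\ and Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho^{RS}(t)$ be the Ray--Singer torsion of a flat bundle $F$ with the
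metric $e^{-2tf}g^F$, where $f$ is a Morse function with Morse--Smale gradient.
Braverman deduced from the Bismut--Zhang theorem that
$\log\rho^{RS}(t)=a_0+a_1t+b\log(t/\pi)+o(1)$, and expressed $a_0$ and $a_1$
through a spectral sequence when the critical values of $f$ are rational.
We make this deduction elementary. The Helffer--Sj\"ostrand analysis of the
Witten Laplacian is replaced by Hadamard's inequality, applied to Gaussian test
forms for $f$ and for $-f$. Analytic perturbation theory is replaced by a
triangular change of basis. The same proof gives an exponentially small
remainder, and formulae for $a_0$ and $a_1$ with no rationality assumption.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $M$ be a closed $n$-dimensional manifold with a Riemannian metric $g^{TM}$,
and let $F$ be a real flat vector bundle over $M$ with a Euclidean metric $g^F$.
A Morse function $f:M\to\RR$ determines the \emph{Witten deformation}
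\[
 g^F_t=e^{-2tf}g^F,\qquad t\ge0 .
\]
We study the Ray--Singer torsion \cite{RS} of $(g^{TM},g^F_t)$, denoted
$\rho^{RS}(t)$, for large $t$.

An asymptotic expansion of $\log\rho^{RS}(t)$ was found by Burghelea,
Friedlander and Kappeler \cite{BFK}, who computed it for odd $n$ and
self-indexing $f$. Starting from the Bismut--Zhang theorem \cite{BZ1},
Braverman treated self-indexing functions in all dimensions \cite{Br1}, and then
arbitrary Morse functions \cite{Br2}. This note gives a simpler proof of the main
theorem of \cite{Br2}, which we now state.

\subsection{Assumptions on $f$, $g^F$ and $g^{TM}$}\label{SS:assum}
Let $B$ be the critical set of $f$. Our hypotheses are those of \cite{Br2}.
\begin{enumerate}
\item The unstable and stable manifolds $W^u(x)$, $W^s(x')$ of $-\nabla f$ are
transversal for all $x,x'\in B$.
\item Near each $x\in B$ the metric $g^F$ is parallel, and there are coordinates
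$(y',y'')\in\RR^{\ind x}\times\RR^{n-\ind x}$, centered at $x$, in which
\[
 g^{TM}=|dy'|^2+|dy''|^2,\qquad f=f(x)-\tfrac12|y'|^2+\tfrac12|y''|^2 .
\]
\end{enumerate}
We orient $W^u(x)$ by $y'$ and $W^s(x)$ by $y''$. Near $x$ and along $W^u(x)$ we
identify $F$ with $F_x$ by parallel transport.

\subsection{The spectral sequence and its torsion}\label{SS:rational}
The \emph{Thom--Smale complex} $(C,\p)$ consists of the Euclidean spaces
$C^i=\bigoplus_{\ind x=i}F_x$. Its differential is a signed sum of parallel
transports along the gradient lines. Hence the spaces
$C_{\ge c}=\bigoplus_{f(x)\ge c}F_x$ are subcomplexes.

Suppose that $f(B)\subset\frac1N\ZZ$ for a positive integer $N$. The subcomplexes
$C_{\ge p/N}$, $p\in\ZZ$, correspond to the filtration of $M$ by the sets
$\{f\ge p/N\}$. Let $(E^{p,q}_r,d_r)$ be their spectral sequence, and put
$E^i_r=\bigoplus_{p+q=i}E^{p,q}_r$. Every page is a Euclidean complex: $E_0=C$,
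and $E_{r+1}$ is the harmonic subspace of $(E_r,d_r)$. The \emph{torsion
$\rho^{ss}$ of the spectral sequence} is the product of the torsions of all the
pages (see Section~\ref{SS:det}).

\subsection{Notation}
We follow the conventions of \cite{BZ1}. Thus $e(TM,\nabla^{TM})$ is the Euler
form of the Levi-Civita connection, $\psi(TM,\nabla^{TM})$ is the
Mathai--Quillen current, and $\theta(F,g^F)=\Tr[(g^F)^{-1}\nabla^Fg^F]$. With
$h_i=\dim H^i(M,F)$, put
\begin{gather*}
 \chi(F)=\sum_i(-1)^ih_i,\qquad \chi'(F)=\sum_i(-1)^i\,i\,h_i,\\
 \Tr^B_s[f]=\sum_{x\in B}(-1)^{\ind x}f(x).
\end{gather*}
The letter $\delta$ stands for a sufficiently small positive constant.

\begin{Thm}[Braverman \cite{Br2}]\label{T:main}
{\rm(i)} There are real numbers $a_0,a_1$ such that, as $t\to+\infty$,
\begin{equation}\label{E:main}
 \log\rho^{RS}(t)=a_0+a_1t+b\log\Big(\frac t\pi\Big)+o(1),
\end{equation}
where $b=\frac n4\chi(F)-\frac12\chi'(F)$.

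{\rm(ii)} If $f(B)\subset\frac1N\ZZ$, then
\begin{align}
 a_0&=\log\rho^{ss}
   -\frac12\int_M\theta(F,g^F)\,(\nabla f)^*\psi(TM,\nabla^{TM}),\label{E:a0}\\
 a_1&=-\rk(F)\int_Mf\,e(TM,\nabla^{TM})+\rk(F)\Tr^B_s[f]\label{E:a1}\\
 &\qquad-\frac1N\sum_i(-1)^i\,i\sum_{r\ge1}
   r\,\big(\dim E^i_r-\dim E^i_{r+1}\big).\notag
\end{align}
\end{Thm}

\begin{Rem}
The proof shows that the remainder in \eqref{E:main} is $\err$. It also gives
$a_0$ and $a_1$ for arbitrary critical values, as asked in \cite{Br2}: one lets
the index of the pages be real. See \eqref{E:general} and
Remark~\ref{R:milnor}.
\end{Rem}

\subsection{The method of the proof}
The proof in \cite{Br2} adds two tools to the Bismut--Zhang theorem. One is the
Helffer--Sj\"ostrand description \cite{HS} of the small eigenspaces of the Witten
Laplacian, in the form of \cite[Theorems 6.9 and 6.11]{BZ2}. The other is
Farber's theorem \cite{Fa} on analytic families of complexes, which rests on
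Rellich's perturbation theory. We use neither.

In Section~\ref{S:alg} we choose a basis $(\sigma_\alpha)$ of $H^\bullet(M,F)$.
Each $\sigma_\alpha$ has a degree $i_\alpha$ and is attached to a critical value
$c_\alpha$. Let $\sigma\in\det H^\bullet(M,F)$ be the element defined by this
basis, and let $\Lambda=\sum_\alpha(-1)^{i_\alpha}c_\alpha$. Linear algebra shows
that the Milnor norm of $\sigma$ is $\rho^{ss}$, and that $\Lambda$ is the sum of
the last two terms of \eqref{E:a1}. The only asymptotic statement we need
concerns the metric $|\cdot|_t$ on $\det H^\bullet(M,F)$ given by the $L^2$ norm
of the forms harmonic for $(g^{TM},g^F_t)$.

\begin{Prop}\label{P:L2}
As $t\to+\infty$,
\[
 \log|\sigma|_t=-\Lambda t-b\log\Big(\frac t\pi\Big)+\err .
\]
\end{Prop}

A harmonic form has the least norm in its class, so any closed representatives
of the $\sigma_\alpha$ bound their volume in each degree from above. We build
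such representatives in Section~\ref{S:test}. In Section~\ref{S:L2} the same
construction for $-f$ gives a lower bound, and the two bounds agree.
Theorem~\ref{T:main} follows in Section~\ref{S:main}.

Besides standard Hodge and Morse theory, we quote two results of \cite{BZ1}, both
stated in Theorem~\ref{T:BZ}. The anomaly formula suffices for part (i) and for
\eqref{E:a1}. The comparison theorem, on which all of Theorem~\ref{T:main} is
based in \cite{Br2}, is used only for \eqref{E:a0}. That formula turns out to be
equivalent to it (Remark~\ref{R:equiv}).

\begin{Rem}
Several of the ingredients are known. The basis built in the proof of
Proposition~\ref{P:alg} is a Euclidean version of Barannikov's normal form
\cite{Ba}. Part (b) of that proposition is the multiplicativity of torsion in a
spectral sequence, cf.\ \cite{Fr}; Pushkar and Tyomkin \cite{PT} likewise express
torsion through Barannikov pairs. Le Peutrec, Nier and Viterbo \cite{LNV} used
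the normal form, together with semiclassical analysis, to find the small nonzero
eigenvalues of the Witten Laplacian. Near the critical points our test forms are
Witten's Gaussian ground states \cite{Wi}. The use of test objects for two dual
minimization problems is modelled on the Dirichlet and Thomson principles in the
theory of metastability \cite{BH}.
\end{Rem}

\section{The torsion of a filtered complex}\label{S:alg}

\subsection{The determinant line and the torsion}\label{SS:det}
Let $(C,\p)$ be a finite dimensional Euclidean complex, with Laplacians
$\Delta^i$. Its \emph{torsion} $\rho$ is given by
\begin{equation}\label{E:tors}
 \log\rho=\frac12\sum_i(-1)^i\,i\log{\det}'\Delta^i
 =\sum_i(-1)^{i+1}\sum_\mu\log\mu .
\end{equation}
Here $\det'$ is the product of the nonzero eigenvalues, and $\mu$ runs over the
nonzero singular values of $\p:C^i\to C^{i+1}$. The second equality holds because
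each $\mu^2$ occurs once in $\Delta^i$ and once in $\Delta^{i+1}$.

A graded basis of a graded space $V$ defines, up to sign, an element of
$\det V=\bigotimes_i(\det V^i)^{(-1)^i}$. Suppose that $C$ has a graded basis of
the form $(z_\alpha,u_j,\p u_j)$ with $\p z_\alpha=0$. Then the classes
$[z_\alpha]$ form a basis of $H^\bullet(C)$, and the canonical isomorphism
$\det H^\bullet(C)\simeq\det C$ matches the elements defined by these two bases.
Through this isomorphism the metric of $C$ induces the \emph{Milnor metric}
$\|\cdot\|^{\cM}$ on $\det H^\bullet(C)$.

\subsection{The spectral sequence with real indices}\label{SS:ss}
Assume now that there are orthogonal decompositions
$C^i=\bigoplus_{c\in\RR}C^i_c$ such that $\p C_{\ge c}\subset C_{\ge c}$ for all
$c$. Here $C_{\ge c}=\bigoplus_{c'\ge c}C_{c'}$, and $C_{>c}$, $C_{<c}$ are
defined similarly. A vector in $C^i_c$ is called \emph{homogeneous of degree $i$
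and level $c$}. We write $u_c$ for the component of $u$ in $C_c$. In the
Thom--Smale complex, $C_c=\bigoplus_{f(x)=c}F_x$.

For real $s\ge0$, define $\cZ_s=\bigoplus_c\cZ_s(c)$ and
$\cB_s=\bigoplus_c\cB_s(c)$ by
\begin{align*}
 \cZ_s(c)&=\{u_c:\ u\in C_{\ge c},\ \p u\in C_{\ge c+s}\},\\
 \cB_s(c)&=\{(\p u)_c:\ u\in C_{>c-s},\ \p u\in C_{\ge c}\}.
\end{align*}
These are monotone, left continuous step functions of $s$, which can jump only at
differences of two levels. Denote their limits from the right by
$\cZ_{s+},\cB_{s+}$, and their values for large $s$ by $\cZ_\infty,\cB_\infty$.
Then
\begin{equation}\label{E:flag}
 0=\cB_0\subset\cB_s\subset\cB_{s+}\subset\cB_\infty\subset
 \cZ_\infty\subset\cZ_{s+}\subset\cZ_s\subset\cZ_0=C .
\end{equation}

Let $U=\{u\in C_{\ge c}:\p u\in C_{\ge c+s}\}$. The maps $u\mapsto u_c$ and
$u\mapsto(\p u)_{c+s}$ send $U$ onto $\cZ_s(c)/\cZ_{s+}(c)$ and onto
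$\cB_{s+}(c+s)/\cB_s(c+s)$ respectively. Both have the kernel
$(U\cap C_{>c})+(U\cap\p^{-1}C_{>c+s})$. So $u_c\mapsto(\p u)_{c+s}$ defines an
isomorphism
\[
 \p_s:\ \cZ_s/\cZ_{s+}\longrightarrow\cB_{s+}/\cB_s ,
\]
which raises the degree by $1$ and the level by $s$.

Put $\cE_s=\cZ_s/\cB_s$. We identify quotients with orthogonal complements,
written $\ominus$, so that
\[
 \cE_s=(\cZ_s\ominus\cZ_{s+})\oplus\cE_{s+}\oplus(\cB_{s+}\ominus\cB_s).
\]
Extend $\p_s$ by zero to the last two summands. Then $(\cE_s,\p_s)$ is a
Euclidean complex with harmonic subspace $\cE_{s+}$. Let $\rho^{ss}$ be the
product of the torsions of these complexes; only finitely many factors differ
from $1$.

If all the levels lie in $\frac1N\ZZ$, the formulae above with $s=r/N$ are the
usual construction of $(E_r,d_r)$. Thus
\begin{equation}\label{E:pages}
 \cE_{r/N}=E_r,\qquad \cE_{(r/N)+}=E_{r+1},\qquad\p_{r/N}=d_r,
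\end{equation}
and $\p_s=0$ for all other $s$. In particular $\rho^{ss}$ is the number defined
in Section~\ref{SS:rational}.

\begin{Prop}\label{P:alg}
Let $(v_\alpha)$ be an orthonormal basis of $\cE_\infty=\cZ_\infty\ominus
\cB_\infty$, with $v_\alpha$ homogeneous of degree $i_\alpha$ and level
$c_\alpha$.

{\rm(a)} There are $z_\alpha\in v_\alpha+C^{i_\alpha}_{>c_\alpha}$ and
$z'_\alpha\in v_\alpha+C^{i_\alpha}_{<c_\alpha}$ with $\p z_\alpha=0$ and
$\p^*z'_\alpha=0$.

{\rm(b)} The classes $\sigma_\alpha=[z_\alpha]$ form a basis of $H^\bullet(C)$.
The element $\sigma\in\det H^\bullet(C)$ that they define satisfies
$\|\sigma\|^{\cM}=\rho^{ss}$.

{\rm(c)} The number $\Lambda=\sum_\alpha(-1)^{i_\alpha}c_\alpha$ is equal to
\[
 \sum_{i,c}(-1)^i\,c\dim C^i_c
 -\sum_i(-1)^i\,i\sum_{s}s\,\big(\dim\cE^i_s-\dim\cE^i_{s+}\big).
\]
\end{Prop}

\begin{proof}
(a) The vector $z_\alpha$ exists because $v_\alpha\in\cZ_\infty$. The condition
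$v_\alpha\perp\cB_\infty$ means that
\[
 v_\alpha\in(\im\p\cap C_{\ge c_\alpha})^\perp=\ker\p^*+C_{<c_\alpha},
\]
and this gives $z'_\alpha$.

(b) Take singular value decompositions of all the maps $\p_s$, in each degree and
level. We obtain homogeneous unit vectors
\[
 e_j\in\cZ_{s_j}\ominus\cZ_{s_j+},\qquad
 e'_j\in\cB_{s_j+}\ominus\cB_{s_j},\qquad \p_{s_j}e_j=\mu_je'_j,\quad\mu_j>0 .
\]
By \eqref{E:flag}, $(v_\alpha,e_j,e'_j)$ is an orthonormal basis of $C$. If $e_j$
has degree $k_j$ and level $l_j$, then $e'_j$ has degree $k_j+1$ and level
$l_j+s_j$. By the definition of $\p_s$ there are vectors $u_j\in C^{k_j}$ with
\[
 u_j\in e_j+C_{>l_j},\qquad
 \p u_j\in\mu_je'_j+\cB_{s_j}(l_j+s_j)+C_{>l_j+s_j}.
\]
The space $\cB_{s_j}$ is spanned by the $e'_m$ with $s_m<s_j$. Order the
orthonormal basis by increasing level, and order the $e'_j$ of a given level by
decreasing $s_j$. The matrix expressing $(z_\alpha,u_j,\p u_j)$ in terms of
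$(v_\alpha,e_j,e'_j)$ is then triangular, with diagonal entries $1$, $1$, $\mu_j$
respectively. So $(z_\alpha,u_j,\p u_j)$ is a basis of $C$. By
Section~\ref{SS:det}, $(\sigma_\alpha)$ is a basis of $H^\bullet(C)$ and
\[
 \log\|\sigma\|^{\cM}=\sum_j(-1)^{k_j+1}\log\mu_j .
\]
By \eqref{E:tors}, applied to each $(\cE_s,\p_s)$, this is $\log\rho^{ss}$.

(c) Evaluate the two sums in the basis $(v_\alpha,e_j,e'_j)$. A vector $v_\alpha$
contributes $(-1)^{i_\alpha}c_\alpha$ to the first and nothing to the second.
A pair $e_j,e'_j$ contributes $(-1)^{k_j+1}s_j$ to each.
\end{proof}

\section{Test forms}\label{S:test}

From now on $C$ is the Thom--Smale complex. In this section we represent its
cocycles by closed forms of small weighted norm.

\subsection{Integration over the unstable cells}
For $\omega\in\Omega^i(M,F)$, let $P\omega\in C^i$ have the components
$\int_{W^u(x)}\omega\in F_x$. These integrals converge, and $P$ is a chain map
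which induces the canonical isomorphism $H^\bullet(M,F)\simeq H^\bullet(C)$; see
\cite{La} and \cite[Theorem 2.9]{BZ1}. We identify the two spaces.

Let $\lambda$ be a regular value of $f$ and $M_\lambda=\{f\le\lambda\}$. Since
$f\le f(x)$ on $W^u(x)$, the map $P$ descends to a chain map
\[
 P_\lambda:\Omega^\bullet(M_\lambda,F)\to C/C_{>\lambda}.
\]
We recall the proof of the following standard fact.

\begin{Lem}\label{L:morse}
The map $P_\lambda$ induces an isomorphism in cohomology.
\end{Lem}

\begin{proof}
This is trivial for $\lambda<\min f$. Let $\lambda<\lambda'$ be regular values
with exactly one critical value $c$ between them. Then $M_{\lambda'}$ deformation
retracts onto the union of $M_\lambda$ and the disjoint discs
$W^u(x)\cap\{f\ge\lambda\}$ with $f(x)=c$; see \cite[\S3]{Mi1}. So integration
over these discs maps $H^\bullet(M_{\lambda'},M_\lambda;F)$ isomorphically onto
$C_{>\lambda}/C_{>\lambda'}=C_c$, a complex with zero differential. By the five
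lemma, the statement for $\lambda$ implies the statement for $\lambda'$.
\end{proof}

\subsection{The local model}\label{SS:local}
Fix $\eps>0$ so small that distinct critical values differ by more than $\eps^2$,
and that the boxes $Q_x=\{|y'|\le4\eps,\ |y''|\le4\eps\}$, $x\in B$, are disjoint
and lie in the charts of Section~\ref{SS:assum}. Fix a smooth function
$\phi:\RR\to[0,1]$ equal to $1$ on $(-\infty,\eps/2]$ and to $0$ on
$[\eps,\infty)$.

For $t\ge0$ and $k\ge1$, consider the form
\[
 \tau_t(y)=\kappa_t\,\phi(|y|)\,e^{-t|y|^2}\,dy^1\wedge\dots\wedge dy^k
\]
on $\RR^k$, normalized by $\int\tau_t=1$. Then
$\kappa_t=(t/\pi)^{k/2}(1+\err)$. Write
$\tau_t-\tau_0=q_t(|y|)\,dy^1\wedge\dots\wedge dy^k$. The formula of the
Poincar\'e lemma gives $\tau_t-\tau_0=d\eta_t$, where
\[
 \eta_t(y)=\Big(\int_0^1q_t(r|y|)\,r^{k-1}dr\Big)\,
 \iota_y(dy^1\wedge\dots\wedge dy^k).
\]
The form $\eta_t$ vanishes for $|y|\ge\eps$, since its coefficient there is
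$|y|^{-k}\int_0^\infty q_t(r)r^{k-1}dr$ and $\int(\tau_t-\tau_0)=0$. Both
$\tau_t$ and $\eta_t$ are uniformly $O(t^{k/2})$ as $t\to\infty$. For $k=0$ put
$\tau_t=\kappa_t=1$ and $\eta_t=0$.

For $v=(v_x)\in C^i_c$ define $F$-valued forms on $M$ by
\[
 \gamma_t(v)=\sum_x\phi(|y''|/4)\,\tau_t(y')\,v_x,\qquad
 \xi_t(v)=\sum_x\phi(|y''|/4)\,\eta_t(y')\,v_x .
\]
The sums are over the critical points of index $i$ with $f(x)=c$, and each term
is extended by zero outside $Q_x$. On the supports of these forms $|y'|\le\eps$.
Hence
\begin{equation}\label{E:supp}
 \gamma_t(v)=0\quad\text{on }\{f<c-\eps^2/2\}.
\end{equation}
The differential of $\phi(|y''|/4)$ vanishes unless $|y''|\ge2\eps$, and there
$|y'|\le\eps$ forces $f\ge c+\frac32\eps^2$. Hence
\begin{equation}\label{E:closed}
 d\gamma_t(v)=0,\qquad d\xi_t(v)=\gamma_t(v)-\gamma_0(v)
 \qquad\text{on }M_{c+\eps^2}.
\end{equation}

Let $\|\omega\|_t^2=\int_Me^{-2tf}|\omega|^2\,d\mathrm{vol}$ be the squared $L^2$
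norm of a form with respect to $g^{TM}$ and $g^F_t$.

\begin{Lem}\label{L:test}
Let $v\in C^i_c$ be a unit vector, and let $z\in v+C^i_{>c}$ be a cocycle. Then
$[z]$ is represented by closed forms $\omega_t$, $t\ge0$, such that
$\omega_t=\gamma_t(v)$ on $M_{c+\eps^2}$ and, as $t\to\infty$,
\begin{equation}\label{E:upper}
 \|\omega_t\|_t\le e^{-tc}\Big(\frac t\pi\Big)^{i/2-n/4}\big(1+\err\big).
\end{equation}
\end{Lem}

\begin{proof}
Put $\lambda=c+\eps^2$. This is a regular value, and $C_{>\lambda}=C_{>c}$.

Let $x\in B$ and $f(x)\le c$. As $f$ decreases along the flow, the part of
$W^u(x)$ on which $f\ge c-\eps^2/2$ lies in the disc
$\{|y'|\le\eps,\ y''=0\}\subset Q_x$. By \eqref{E:supp} only this disc
contributes to the integral of $\gamma_0(v)$ over $W^u(x)$. Therefore
$P_\lambda\gamma_0(v)=v=z$ in $C/C_{>\lambda}$.

Let $\omega$ be any closed form representing $[z]$. By \eqref{E:closed} and
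Lemma~\ref{L:morse}, $\gamma_0(v)-\omega=d\zeta$ on $M_\lambda$ for some form
$\zeta$. Extend $\zeta$ smoothly to $M$ and set
\[
 \omega_t=\omega+d\zeta+d\xi_t(v).
\]
This form represents $[z]$, and it equals $\gamma_t(v)$ on $M_\lambda$ by
\eqref{E:closed}. It is uniformly $O(t^{n/2})$ on $M$, because $\eta_t$ and
$d\eta_t$ are. So $M\setminus M_\lambda$ contributes
$O(t^ne^{-2t(c+\eps^2)})$ to $\|\omega_t\|^2_t$. The contribution of $M_\lambda$
is at most
\begin{align*}
 \|\gamma_t(v)\|_t^2
 &\le\kappa_t^2\int_{\RR^n}e^{-2tc+t|y'|^2-t|y''|^2}\,e^{-2t|y'|^2}\,dy'dy''\\
 &=\kappa_t^2\,e^{-2tc}\Big(\frac\pi t\Big)^{n/2}
 =e^{-2tc}\Big(\frac t\pi\Big)^{i-n/2}\big(1+\err\big).
\end{align*}
This proves \eqref{E:upper}.
\end{proof}

\section{Proof of Proposition \ref{P:L2}}\label{S:L2}

\subsection{Hadamard's inequality}
Let $\sigma_1,\dots,\sigma_h$ be a basis of a Euclidean space, and let
$\ell_1,\dots,\ell_h$ be linear functionals with
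$\det\big(\ell_\beta(\sigma_\alpha)\big)=1$. Then
$|\sigma_1\wedge\dots\wedge\sigma_h|\cdot|\ell_1\wedge\dots\wedge\ell_h|=1$.
Hadamard's inequality, applied to each of the two factors, gives
\begin{equation}\label{E:hadamard}
 \prod_\alpha|\ell_\alpha|^{-1}\le|\sigma_1\wedge\dots\wedge\sigma_h|
 \le\prod_\alpha|\sigma_\alpha| .
\end{equation}

\subsection{The dual data}
Let $F'=F^*\otimes o(TM)$, where $o(TM)$ is the orientation bundle, and give $F'$
the dual metric. The pair $(-f,F')$ satisfies the assumptions of
Section~\ref{SS:assum}, with $y'$ and $y''$ interchanged. Its Witten deformation
$e^{2tf}g^{F'}$ is dual to $g^F_t$. Denote the corresponding $L^2$ norm by
$\|\cdot\|'_t$. For $\omega\in\Omega^i(M,F)$ and $\omega'\in\Omega^{n-i}(M,F')$,
the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
 \Big|\int_M\omega\wedge\omega'\Big|\le\|\omega\|_t\,\|\omega'\|'_t .
\end{equation}

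For $x\in B$, identify $F'_x$ with $F_x$ by means of $g^F$ and the orientation
$dy'\wedge dy''$. The gradient lines of $-f$ are those of $f$ run backwards, and
its Thom--Smale complex is the transposed one (this is Poincar\'e duality in
Morse theory, cf.\ \cite[\S7]{Mi2}). Precisely, the complex of $(-f,F')$ is the
space $C$ with $C^i_c$ placed in degree $n-i$ and level $-c$. Its differential is
$\pm\p^*$, with a sign that depends only on the degree.

\subsection{The two bounds}
Take $v_\alpha$, $z_\alpha$, $z'_\alpha$, $\sigma_\alpha$ from
Proposition~\ref{P:alg}. Fix a degree $i$, and let $\alpha,\beta$ run over the
$h_i$ indices of this degree. Put
\[
 m_\alpha(t)=e^{-tc_\alpha}(t/\pi)^{i/2-n/4}.
\]
Apply Lemma~\ref{L:test} to the cocycle $z_\alpha$ of $(f,F)$ and to the cocycle
$z'_\alpha$ of $(-f,F')$. Since $(n-i)/2-n/4=-(i/2-n/4)$, we obtain closed forms
$\omega_{\alpha,t}\in\Omega^i(M,F)$ and $\omega'_{\alpha,t}\in\Omega^{n-i}(M,F')$
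with
\begin{equation}\label{E:both}
\begin{aligned}
 \|\omega_{\alpha,t}\|_t&\le m_\alpha(t)\,\big(1+\err\big),\\
 \|\omega'_{\alpha,t}\|'_t&\le m_\alpha(t)^{-1}\big(1+\err\big).
\end{aligned}
\end{equation}
By Stokes' theorem, $\ell_\beta([\omega])=\int_M\omega\wedge\omega'_{\beta,t}$ is
a well defined functional on $H^i(M,F)$, independent of $t$. The norm $|\cdot|_t$
of a cohomology class is the minimum of $\|\cdot\|_t$ over its representatives.
This and \eqref{E:CS} give
\begin{equation}\label{E:norms}
 |\sigma_\alpha|_t\le\|\omega_{\alpha,t}\|_t,\qquad
 |\ell_\alpha|_t\le\|\omega'_{\alpha,t}\|'_t .
\end{equation}

We compute $\ell_\beta(\sigma_\alpha)=\int_M\omega_{\alpha,0}\wedge
\omega'_{\beta,0}$ for $c_\beta\le c_\alpha$. By Lemma~\ref{L:test} and
\eqref{E:supp}, the integrand vanishes outside the set
\[
 \{c_\alpha-\eps^2/2\le f\le c_\beta+\eps^2/2\}.
\]
If $c_\beta<c_\alpha$, this set is empty and $\ell_\beta(\sigma_\alpha)=0$. If
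$c_\beta=c_\alpha$, both forms agree on this set with their local models, whose
product also vanishes outside it. The cutoffs $\phi(|y'|/4)$ and $\phi(|y''|/4)$
equal $1$ on the support of $\tau_0(y')\wedge\tau_0(y'')$, so
\[
 \ell_\beta(\sigma_\alpha)=\sum_x\langle v_{\alpha,x},v_{\beta,x}\rangle
 \int_{\RR^n}\tau_0(y')\wedge\tau_0(y'')=\langle v_\alpha,v_\beta\rangle .
\]
The $v_\alpha$ are orthonormal. Hence, when the indices are ordered by level, the
matrix $\big(\ell_\beta(\sigma_\alpha)\big)$ is triangular with ones on the
diagonal.

Now \eqref{E:hadamard} applies. Together with \eqref{E:both} and \eqref{E:norms}
it gives
\begin{align*}
 \log\Big|\bigwedge_\alpha\sigma_\alpha\Big|_t
 &=\sum_\alpha\log m_\alpha(t)+\err\\
 &=-t\sum_\alpha c_\alpha
   -h_i\Big(\frac n4-\frac i2\Big)\log\Big(\frac t\pi\Big)+\err .
\end{align*}
Multiplying by $(-1)^i$ and summing over $i$, we obtain
Proposition~\ref{P:L2}.\qed

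\section{The Ray--Singer metric and the proof of Theorem \ref{T:main}}
\label{S:main}

\subsection{The Ray--Singer metric}
The torsion $\rho^{RS}(t)$ is defined by the first expression in \eqref{E:tors},
where now $\Delta^i$ is the Laplacian of $(g^{TM},g^F_t)$ on $\Omega^i(M,F)$ and
$\det'$ is zeta-regularized. The \emph{Ray--Singer metric} on
$\det H^\bullet(M,F)$ is
\begin{equation}\label{E:RS}
 \|\cdot\|^{RS}_t=\rho^{RS}(t)\,|\cdot|_t .
\end{equation}

The first identity below is the anomaly formula \cite[Theorem 0.1]{BZ1} for the
change from $g^F$ to $g^F_t$, which multiplies the norm on $\det F$ by
$e^{-t\rk(F)f}$. The second is the comparison theorem \cite[Theorem 0.2]{BZ1} for
the undeformed metric.

\begin{Thm}[Bismut--Zhang]\label{T:BZ}
One has
\begin{align}
 \log\frac{\|\cdot\|^{RS}_t}{\|\cdot\|^{RS}_0}
 &=-t\rk(F)\int_Mf\,e(TM,\nabla^{TM}),\label{E:anomaly}\\
 \log\frac{\|\cdot\|^{RS}_0}{\|\cdot\|^{\cM}}
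 &=-\frac12\int_M\theta(F,g^F)\,(\nabla f)^*\psi(TM,\nabla^{TM}).
 \label{E:comparison}
\end{align}
\end{Thm}

\subsection{Proof of Theorem \ref{T:main}}
Evaluate \eqref{E:RS} on $\sigma$. By \eqref{E:anomaly} and
Proposition~\ref{P:L2},
\begin{multline}\label{E:final}
 \log\rho^{RS}(t)=\log\|\sigma\|^{RS}_0
 +t\Big(\Lambda-\rk(F)\int_Mf\,e(TM,\nabla^{TM})\Big)\\
 +b\log\Big(\frac t\pi\Big)+\err .
\end{multline}
This proves (i). By \eqref{E:comparison} and Proposition~\ref{P:alg}(b),(c), the
coefficients are
\begin{equation}\label{E:general}
\begin{aligned}
 a_0&=\log\rho^{ss}
   -\frac12\int_M\theta(F,g^F)\,(\nabla f)^*\psi(TM,\nabla^{TM}),\\
 a_1&=-\rk(F)\int_Mf\,e(TM,\nabla^{TM})+\rk(F)\Tr^B_s[f]\\
 &\qquad-\sum_i(-1)^i\,i\sum_{s>0}s\,\big(\dim\cE^i_s-\dim\cE^i_{s+}\big),
\end{aligned}
\end{equation}
whatever the critical values of $f$ may be. If they lie in $\frac1N\ZZ$, then
\eqref{E:pages} turns \eqref{E:general} into \eqref{E:a0} and \eqref{E:a1}. This
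proves (ii).\qed

\begin{Rem}\label{R:equiv}
Formula \eqref{E:final} and Proposition~\ref{P:alg}(b) were obtained without
\eqref{E:comparison}. They show that
$a_0-\log\rho^{ss}=\log\big(\|\sigma\|^{RS}_0/\|\sigma\|^{\cM}\big)$. So
\eqref{E:a0} is equivalent to \eqref{E:comparison}: any proof of \eqref{E:a0}
either quotes the comparison theorem for these data or yields a proof of it.
\end{Rem}

\begin{Rem}\label{R:milnor}
The proof did not use the torsion $\rho^{\cM}(t)$ of the Thom--Smale complex with
the metric $g^F_t$, but its expansion also follows from \eqref{E:hadamard}. In
this metric $z_\alpha$ has norm $e^{-tc_\alpha}(1+\err)$. The functional
$\langle\,\cdot\,,z'_\beta\rangle$, formed with the undeformed scalar product,
vanishes on $\im\p$ and has norm $e^{tc_\beta}(1+\err)$. Moreover
$\langle z_\alpha,z'_\beta\rangle=\langle v_\alpha,v_\beta\rangle$ for
$c_\beta\le c_\alpha$. So the metric induced by the harmonic cochains gives
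$\sigma$ the norm $e^{-\Lambda t}(1+\err)$. The Milnor norm of $\sigma$ for
$g^F_t$ is $\rho^{ss}e^{-t\rk(F)\Tr^B_s[f]}$. The torsion is the ratio of the
second norm to the first, whence
\[
 \log\rho^{\cM}(t)=\log\rho^{ss}+t\big(\Lambda-\rk(F)\Tr^B_s[f]\big)+\err .
\]
This extends the expansion of the Milnor torsion in \cite{Br2} to arbitrary
critical values. Comparing constant terms also confirms that our $\rho^{ss}$ is
that of \cite{Br2}, where the metrics on the pages are described through limits
of eigenvectors.
\end{Rem}

\end{document}
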